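\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rk}{Rk}

\begin{document}
\title[Whitney extension for horizontal maps]{A $C^\infty$ Whitney Extension Theorem for Horizontal Maps from $\R^k$ into Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq C^k$, we prove that a jet of infinite order on a closed subset of $\R^k$ extends to a smooth horizontal map into the Heisenberg group $\bbH^n$ if and only if it is a Whitney field which formally satisfies the contact equation. Nothing is assumed about the rank of the jet. The theorem holds in all step 2 Carnot groups whose brackets have large rank, and in finite order with a quadratic loss of derivatives. We also show that $C^k$ cannot be replaced by any polynomial in $k$.
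\end{abstract}

\maketitle

\section{Introduction}

Whitney's extension theorem \cite{Whi34} says that a jet on a closed set $K\subset\R^k$ comes from a smooth function exactly when it is compatible with Taylor's formula. It holds in every dimension $k$ and for every order of smoothness. The main result of this paper (Theorem~\ref{main}) is a version for maps from $\R^k$ into the Heisenberg group $\bbH^n$, where the extension must also be horizontal. We begin with the background.

Whitney theorems in Carnot groups were first developed for real valued functions, with applications to rectifiability \cite{FSS01,VP06}; see also \cite{DIZ26}. When the group is the target, the theory has concentrated on curves. The $C^1$ case was treated in \cite{Zim18,JS17}. Pinamonti, Speight, and Zimmerman \cite{PSZ19} solved the $C^m$ problem for curves in the Heisenberg group by means of an area/velocity condition. This was followed by versions for $C^{m,\omega}$ curves \cite{SZ23}, for $C^\infty$ curves \cite{PSZ23}, and for curves in free step 2 groups \cite{Shi23}. For $2\leq k\leq n$ there are extension theorems for Lipschitz maps \cite{WY10} and for intrinsic Lipschitz graphs \cite{DF20}. We know of no earlier theorem of higher order for $k\geq 2$ which allows degenerate jets.

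Degeneracy is the heart of the problem. The contact equation for a curve can be integrated, but for $k\geq2$ it is a nonlinear system of partial differential equations. At an immersion its linearization can be solved algebraically, as in Gromov's theory \cite{Gro86}. Where the rank drops this fails, and the singularity theory of horizontal maps \cite{Giv86,Ish03} is mostly confined to corank one. Even when $K$ is a point, it is not clear that a formal power series solution is the Taylor series of a smooth solution.

Write a step 2 Carnot group as $\G=V\times\R^s$, with bracket $\omega\colon V\times V\to\R^s$. A $C^1$ map $\Phi=(u,h)$ into $\G$ is \emph{horizontal} if its \emph{defect}
\[
\beta_\Phi:=dh-\tfrac12\omega(u,du)
\]
vanishes. A jet of order $r$ is \emph{formally horizontal} if the derivatives of the defect of order less than $r$, computed from the jet, vanish on $K$. For curves in $\bbH^1$ this is condition (2) of \cite[Theorem 1.1]{PSZ19}. Let $\rho(\G)$ be the least rank of the alternating forms $\lambda\cdot\omega$ with $\lambda\in\R^s\setminus\{0\}$. For $\bbH^n$ we have $s=1$ and $\rho=2n$.

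\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $K\subset\R^k$ be closed and nonempty. Let $\G=\bbH^n$ with $n\geq C_0^k$, or more generally let $\G$ be a step 2 Carnot group with $\rho(\G)\geq C_0^ks^3$.
\begin{enumerate}
\item A jet of infinite order on $K$ extends to a $C^\infty$ horizontal map $\R^k\to\G$ if and only if it is a formally horizontal Whitney field of class $C^\infty$.
\item Let $m\geq1$ and $r\geq C_0sm^2$. For every formally horizontal Whitney field of class $C^r$ on $K$, there is a $C^m$ horizontal map $\R^k\to\G$ with the same $m$-jet on $K$.
\end{enumerate}
In both cases the extension can be chosen to be a $C^\infty$ immersion off $K$.
\end{theorem}

Taking $K$ to be a point gives Borel's lemma for horizontal maps. Some loss of derivatives in (2) is unavoidable, by the example in \cite[Proposition 4.1]{PSZ19}, which works in every $\bbH^n$.

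The Lipschitz theory suggests that the right condition on the dimensions should be $n\geq k$. Our second theorem shows that this is far from true.

\begin{theorem}\label{counter}
Let $N\geq1$ be an integer. For every sufficiently large $k$ there exist $n\geq k^N$, a compact set $K\subset\R^k$, and a formally horizontal Whitney field of class $C^\infty$ on $K$ with values in $\bbH^n$, whose $16N$-jet does not extend to a $C^{16N}$ horizontal map.
\end{theorem}

Thus the dimension beyond which Whitney's theorem holds in $\bbH^n$ grows at most exponentially in $k$, and faster than every polynomial. As for curves \cite{PSZ23}, extension implies Lusin approximation.

\begin{corollary}\label{lusin}
Let $k$ and $\G$ be as in Theorem~\ref{main}. Suppose that, for each $m$, the map $\Phi\colon\R^k\to\G$ agrees with $C^m$ maps into $V\times\R^s$ outside sets of arbitrarily small measure. If the approximate differential of $\Phi$ is horizontal almost everywhere, then $\Phi$ agrees with $C^\infty$ horizontal maps outside sets of arbitrarily small measure.
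\end{corollary}

We now outline the proof of Theorem~\ref{main}. The classical extension has a very small defect near $K$. We first perturb it to an immersion on each Whitney cube, keeping the defect small, and then remove the defect by solving a linear equation. In $\bbH^n$ write $u=(f,g)$. If $v\cdot df=0$, then $v$ can be added to $g$ without changing the defect, and the same holds with $f$ and $g$ exchanged. All such $v$ may vanish at a singular point, so one perturbation is not enough. We perturb $f$ and $g$ alternately and at random, and show that each round divides a measure of degeneracy by a fixed factor. For polynomials of degree $2d$, perturbations of size $\eps$ lead to an immersion with an inverse bounded by $\eps^{-C\sqrt d}$ (Proposition~\ref{perturb}). The exponent is sublinear in $d$, so the error made in replacing a function by its Taylor polynomial can be absorbed.

Two ideas are adapted from commutative algebra. The estimates in Section~\ref{polys} are quantitative analogues of Lech's inequality between multiplicity and colength \cite{Lec60}. The proof of Theorem~\ref{counter} follows the method of trivial negative tangents, which is used to find nonsmoothable algebras \cite{IE78,Jel19}.

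Section~\ref{prelim} contains preliminaries, and Section~\ref{example} proves Theorem~\ref{counter}. The polynomial perturbations are constructed in Section~\ref{secperturb}. Theorem~\ref{main} and Corollary~\ref{lusin} are proved in Section~\ref{sufficient}.

\begin{remark}
We do not determine the exact threshold for $n$ or the optimal loss of derivatives. In particular, our results do not decide the case of surfaces in $\bbH^2$.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups of step 2}

The group law of $\G=V\times\R^s$ is
\[
(u,t)(u',t')=\bigl(u+u',\,t+t'+\tfrac12\omega(u,u')\bigr).
\]
For $\bbH^n$ we take $V=\R^n\times\R^n$ and $\omega((x,y),(x',y'))=4(y\cdot x'-x\cdot y')$. Then $(f,g,h)$ is horizontal when $dh=2(g\cdot df-f\cdot dg)$. For a $C^2$ map this implies
\begin{equation}\label{isotropic}
df\wedge dg:=\textstyle\sum_i df_i\wedge dg_i=0.
\end{equation}

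Suppose $\xi$ is a map with values in a subspace of $V$ on which $\omega$ vanishes. The \emph{move} by $\xi$ replaces $\Phi=(u,h)$ with $\Phi\cdot(\xi,0)=(u+\xi,h+\frac12\omega(u,\xi))$. Direct computation gives
\begin{equation}\label{move}
\beta_{\Phi\cdot(\xi,0)}=\beta_\Phi-\omega(\xi,du).
\end{equation}
Let $t_1,\dots,t_s$ be the standard basis of $\R^s$.

\begin{lemma}\label{blocks}
Let $a_1,\dots,a_N\in\{1,\dots,s\}$ and suppose $\rho(\G)\geq(4N+1)s$. Then there are $e_i,e_i'\in V$, $1\leq i\leq N$, with
\[
\omega(e_i,e_j)=\omega(e_i',e_j')=0,\qquad \omega(e_i,e_j')=\delta_{ij}t_{a_i}.
\]
\end{lemma}

\begin{proof}
We choose the pairs one at a time. The vectors which are $\omega$-orthogonal to all earlier choices form a subspace $V'$ of codimension at most $2Ns$. On $V'$, every $\lambda\cdot\omega$ with $|\lambda|=1$ has rank at least $s$. The union of the kernels of these forms is therefore a semialgebraic set of dimension at most $(s-1)+(\dim V'-s)$. Choose $e_i\in V'$ outside it. Then $\omega(e_i,\cdot)\colon V'\to\R^s$ is onto, which gives $e_i'$.
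\end{proof}

\subsection{Jets and the classical Whitney extension theorem}

\begin{definition}
Let $1\leq r\leq\infty$. A \emph{jet} of order $r$ on a closed set $K\subset\R^k$ is a family $(\Phi^\alpha)_{|\alpha|\leq r}$ of continuous maps $K\to V\times\R^s$. It is a \emph{Whitney field of class $C^r$} if, for every finite $m\leq r$ and $|\alpha|\leq m$,
\[
\Phi^\alpha(x')-\sum_{|\gamma|\leq m-|\alpha|}\frac{\Phi^{\alpha+\gamma}(x)}{\gamma!}(x'-x)^\gamma=o(|x'-x|^{m-|\alpha|})
\]
as $|x'-x|\to0$, uniformly on compact subsets of $K$.
\end{definition}

\begin{theorem}[Whitney \cite{Whi34}]\label{classical}
A jet of order $r\leq\infty$ on $K$ is a Whitney field of class $C^r$ if and only if it is the jet of a $C^r$ map on $\R^k$. This map can be taken to be $C^\infty$ off $K$.
\end{theorem}

The conditions in Theorem~\ref{main}(1) are thus clearly necessary.

We use the Whitney decomposition of $\R^k\setminus K$ from \cite[Chapter VI]{Ste70}. Its closed cubes $Q$ have sides $\delta_Q$ comparable to $\operatorname{dist}(Q,K)$. Let $Q^*$ and $Q^{**}$ be the concentric cubes enlarged by the factors $11/10$ and $6/5$. The $Q^{**}$ form a locally finite cover of $\R^k\setminus K$. Call $Q$ and $Q'$ \emph{neighbors} if $Q^{**}$ meets $Q'^{**}$. Neighbors have sides within a factor $16$, and each cube has at most $C^k$ neighbors, with $C$ absolute. There is a smooth partition of unity $\{\theta_Q\}$ with $\theta_Q$ supported in the interior of $Q^*$ and $|\partial^\alpha\theta_Q|\leq C_\alpha\delta_Q^{-|\alpha|}$.

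\subsection{Inequalities for polynomials}\label{polys}

Fix $k,s,d\geq1$. In this subsection and in Section~\ref{secperturb}, $C$ and $c$ are positive constants depending only on $k,s,d$, and $\eps>0$ is smaller than such a constant. In contrast, the integers $b_0,\dots,b_3$ will not depend on $d$.

For a matrix or bilinear form $H$ with singular values $\sigma_j$, put
\[
D(H)=\prod_j\max(1,\sigma_j),\quad \rk(H,l)=\#\{j:\sigma_j\geq\eps^l\},\quad \Rk(H,\lambda)=\sum_{l=0}^\lambda\rk(H,l).
\]
Every minor of $H$ has absolute value at most $D(H)$. If $\|H\|\leq C$, then
\begin{equation}\label{DRk}
\eps^{-\Rk(H,\lambda-1)}\leq D(\eps^{-\lambda}H)\leq C\eps^{-\Rk(H,\lambda)}.
\end{equation}
Let $\#(H,t)$ count the singular values exceeding $t$. Then $\log D(H)=\int_1^\infty\#(H,t)\,dt/t$, and Weyl's inequality says $\#(H+H',t+t')\leq\#(H,t)+\#(H',t')$. Hence a bounded perturbation of $H$ changes $D(H)$ by a bounded factor. Also,
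\begin{equation}\label{Dsum}
D\Bigl(\sum_{i=1}^jL_iHR_i\Bigr)\leq C\,D(H)^j\quad\text{if } j,\|L_i\|,\|R_i\|\leq C.
\end{equation}

Let $P_e$ be the space of real homogeneous polynomials of degree $e$ in $y_0,\dots,y_k$, with the monomials as an orthonormal basis. Setting $y_0=1$ identifies it with the polynomials of degree at most $e$ on $\R^k$.

\begin{lemma}\label{hankel}
Let $j\in\{2,3\}$. For $\nu\in P_{(j+1)d-1}^*$ define the form $B_\nu(w,\eta)=\nu(w\eta)$ on $P_d\times P_{jd-1}$. With $b_0=2\cdot4^{k+1}$, we have $\int D(B_\nu)^{-b_0}\,d\nu<\infty$.
\end{lemma}

\begin{proof}
Put $\nu_\gamma=\nu(y^\gamma)$ and order the exponents lexicographically. Write $\gamma=(j+1)\gamma'+e$ with $e\in\{0,\dots,j\}^{k+1}$. Since $|e|\equiv-1 \pmod{j+1}$, we can fix $e'\leq e$ coordinatewise, depending only on $e$, with $|e'|=(|e|+1)/(j+1)$. Set $\alpha(\gamma)=\gamma'+e'$ and $\alpha'(\gamma)=\gamma-\alpha(\gamma)$, so that $|\alpha(\gamma)|=d$. The remainder $e$ divides the exponents into at most $4^{k+1}$ classes. On each class, both $\alpha$ and $\alpha'$ are strictly increasing.

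For a subset $\Gamma$ of a class, let $\Delta(\Gamma)$ be the minor of $B_\nu$ with rows $\alpha(\Gamma)$ and columns $\alpha'(\Gamma)$. Start with $\Gamma=\emptyset$ and $\Delta=1$, and go through the class in increasing order. When we reach $\gamma$, every entry of the bordered matrix other than its corner $\nu_\gamma$ has index less than $\gamma$. Hence
\[
\Delta(\Gamma\cup\{\gamma\})=\Delta(\Gamma)(\nu_\gamma-\varphi_\gamma),
\]
where $\varphi_\gamma$ is a Borel function of the earlier coordinates of $\nu$. Add $\gamma$ to $\Gamma$ if $|\nu_\gamma-\varphi_\gamma|>1$. At the end, $|\Delta(\Gamma)|$ is the product of $\max(1,|\nu_\gamma-\varphi_\gamma|)$ over the class. Multiplying over the classes gives
\[
D(B_\nu)^{-b_0}\leq\prod_\gamma\max(1,|\nu_\gamma-\varphi_\gamma|)^{-2}.
\]
Now integrate the variables in decreasing order. Each contributes a factor $4$.
\end{proof}

Let $\nabla=(\partial_0,\dots,\partial_k)$ and $W=P_{3d-1}^{k+1}$. For $\mu=(\mu_0,\dots,\mu_k)\in W^*$ define
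\[
H_\mu(w,g)=\mu(w\nabla g),\qquad w\in P_d,\ g\in P_{2d}.
\]

\begin{lemma}\label{identities}
Each of the forms $\mu(g\nabla w)$ on $P_d\times P_{2d}$ and $\mu_j(w\eta)$ on $P_d\times P_{2d-1}$ is a sum of at most $2(k+1)^2$ forms $H_\mu(L\,\cdot,R\,\cdot)$, where the linear maps $L,R$ do not depend on $\mu$.
\end{lemma}

\begin{proof}
Let $\mathbf e_j$ be the $j$th coordinate vector of $\R^{k+1}$. The Leibniz rule and Euler's identity give
\begin{align*}
2d\,g\nabla w&=\textstyle\sum_{i,l}(y_l\partial_iw)\nabla(y_i\partial_lg)-d(2d-1)\,w\nabla g,\\
d\,y_jw\nabla\eta&=\textstyle\sum_i(y_j\partial_iw)\nabla(y_i\eta)-(y_j\eta)\nabla w,\\
w\eta\,\mathbf e_j&=w\nabla(y_j\eta)-y_jw\nabla\eta.
\end{align*}
Substitute each line into the next, with $g=y_j\eta$, and apply $\mu$.
\end{proof}

For $\mu=(\mu^1,\dots,\mu^s)\in(W^s)^*$, let $H_\mu$ be the direct sum of the forms $H_{\mu^a}$. Lemmas~\ref{hankel} and~\ref{identities}, together with \eqref{Dsum}, show that
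\begin{equation}\label{integrable}
\int_{(W^s)^*}D(H_\mu)^{-b_1}\,d\mu<\infty,\qquad b_1=2(k+1)^3b_0.
\end{equation}

\begin{corollary}\label{counting}\
\begin{enumerate}
\item Any set of unit vectors $\mu\in(W^s)^*$ with $\Rk(H_\mu,\lambda)\leq h$ is covered by $C\eps^{-b_1h}$ balls of radius $\eps^\lambda$ centered in the set.
\item Any subspace of $(W^s)^*$ of dimension $z\geq1$ contains a unit vector $\mu$ with $\rk(H_\mu,1)\geq z/b_1$.
\item Let $A\subset P_d$ and $A'\subset P_{3d-1}$ be subspaces of codimensions $a$ and $a'$. There is a subspace of $P_{4d-1}$ of codimension at most $b_0(a+a')$ in which every $\zeta$ is a sum $\sum\phi_j\eta_j$ with $\phi_j\in A$, $\eta_j\in A'$, and $\sum|\phi_j||\eta_j|\leq C|\zeta|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take a maximal $\eps^\lambda$-separated subset and dilate it by $\eps^{-\lambda}$. The open balls of radius $1/2$ about the resulting points are disjoint, and $D(H_\mu)\leq C\eps^{-h}$ on them by \eqref{DRk}. Apply \eqref{integrable}.

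(2) Let $r$ be the largest rank of $H_\mu$ on the subspace. The unit neighborhood of its ball of radius $t\geq1$ has volume at least $ct^z$, and $D(H_\mu)\leq Ct^r$ there. Letting $t\to\infty$ in \eqref{integrable} gives $z\leq b_1r$. So the maximum over unit $\mu$ of the $\lceil z/b_1\rceil$th largest singular value of $H_\mu$ is positive. By compactness of the Grassmannian, it is at least $c\geq\eps$.

(3) If $\nu$ annihilates all products from $A\times A'$, then $B_\nu$ has rank at most $a+a'$. Arguing as in (2) with Lemma~\ref{hankel}, such $\nu$ form a space of dimension at most $b_0(a+a')$. Thus multiplication $A\otimes A'\to P_{4d-1}$ has at least $\dim P_{4d-1}-b_0(a+a')$ positive singular values. By compactness, at least that many exceed $c$.
\end{proof}

\section{Importance of the dimension condition}\label{example}

Here we prove Theorem~\ref{counter}. We construct a horizontal map which collapses a submanifold to a point, and show that every horizontal map with the same jet at the origin does so too. The notation of this section is independent of Section~\ref{polys}.

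Fix an even integer $a\geq4$ and a prime $q$ which is large in terms of $a$. Let $\cC\subset\mathbb F_q^a$ be the Reed--Solomon code formed by the values at $1,\dots,a$ of the polynomials of degree at most $a/2$. It has $n=q^{a/2+1}$ words, and distinct words agree in at most $a/2$ positions. If $S\subset\{1,\dots,a\}$ has size $a/2$, then the words supported in $S$ are the multiples of a word $u_S$ whose support is exactly $S$. By Lagrange interpolation, the $u_S$ with $i\notin S$ span the words which vanish at $i$.

Take real variables $y_{i\sigma}$, for $1\leq i\leq a$ and $\sigma\in\mathbb F_q$, and define $F\colon\R^{aq}\to\R^{\cC}=\R^n$ by
\[
F_c(y)=\prod_{i=1}^ay_{i,c(i)}.
\]
Let $\ell=(S,u,u',\sigma,\sigma')$, where $|S|=a/2$, the words $u,u'$ are nonzero multiples of $u_S,u_{S^c}$, and $\sigma,\sigma'\in\mathbb F_q$. There are at most $2^aq^4$ such indices. Let $A_\ell$ be the Hessian matrix of the quadratic form
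\[
R_\ell(X)=\sum_{c\,:\ c(\min S)=\sigma,\ c(\min S^c)=\sigma'}\bigl(X_cX_{c+u+u'}-X_{c+u}X_{c+u'}\bigr).
\]
No word occurs twice in this sum, and each summand vanishes at $X=F$. Introduce further variables $z_\ell$ and put
\[
A(z)=\textstyle\sum_\ell z_\ell A_\ell,\qquad G(y,z)=A(z)F(y).
\]
Then $G\cdot F=0$ and $G\cdot dF=0$, so $\Phi_*=(F,G,0)$ is a horizontal map into $\bbH^n$.

\begin{lemma}\label{code}\
\begin{enumerate}
\item If $w\in\R[y]^n$ has degree at most $a$ and $w\cdot dF$ is exact, then $w=w_0+BF$ for a constant vector $w_0$ and a constant symmetric matrix $B$.
\item If $v\in\R[y]^n$ has degree less than $a$ and $F\cdot A_\ell v=0$ for all $\ell$, then $v$ is a linear combination of the $\partial F/\partial y_{i\sigma}$.
\item If $v_\ell\in\R^n$ satisfy $A_\ell v_{\ell'}=A_{\ell'}v_\ell$ for all $\ell,\ell'$, then all $v_\ell$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
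(1) Let $[c]$ be the exponent vector of $F_c$. Splitting by multidegree, we may assume that $w_c=t_cy^{\gamma-[c]}$, where $|\gamma|\leq2a$ and $t\neq0$ is supported on $\cC_\gamma=\{c:[c]\leq\gamma\}$. Exactness means that $\sum t_c[c]=\lambda\gamma$ for some $\lambda\in\R$. If $|\gamma|=a$, then $w$ is constant, so assume $|\gamma|>a$.

We use the argument behind the Johnson bound \cite{Joh62}. Let $L_i$ be the number of $\sigma$ with $\gamma_{i\sigma}>0$. Put $\pi_{i\sigma}=1/L_i$ for these $\sigma$, and $\pi_{i\sigma}=0$ otherwise. The vectors $x_c=[c]-\pi$, $c\in\cC_\gamma$, satisfy
\begin{equation}\label{obtuse}
\langle x_c,x_{c'}\rangle\leq\frac a2-\sum_i\frac1{L_i}\leq0\qquad(c\neq c'),
\end{equation}
because $\sum L_i\leq2a$. The inner product can vanish only if every $L_i=2$.

We claim that $\gamma=2\pi$, that $\sum t_cx_c=0$, and that $\gamma$ is in the span of the $[c]$, $c\in\cC_\gamma$. If $\lambda\neq0$, then the integer $\sum_\sigma\gamma_{i\sigma}$ is independent of $i$, so it equals $2$. Hence $\gamma=2\pi$ and $\sum t_c=2\lambda$, and the claim follows. If $\lambda=0$, then $\sum t_c=0$ and $\sum t_cx_c=0$. The positive and negative parts $t^\pm$ are both nonzero, and
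\[
\textstyle\bigl|\sum t_c^+x_c\bigr|^2=\bigl\langle\sum t_c^+x_c,\sum t_c^-x_c\bigr\rangle\leq0.
\]
So $\pi$ is a convex combination of the $[c]$, and some inner product in \eqref{obtuse} vanishes. Then every $L_i=2$ and $\gamma=2\pi$, which proves the claim.

By Cramer's rule, $\gamma$ is a rational combination of the $[c]$ with denominator bounded in terms of $a$, hence prime to $q$. The homomorphism $\gamma\mapsto\bar\gamma=(\sum_\sigma\gamma_{i\sigma}\sigma)_i\in\mathbb F_q^a$ sends $[c]$ to $c$, so $\bar\gamma\in\cC$. For $c\in\cC_\gamma$, the word $c^*=\bar\gamma-c$ then satisfies $[c]+[c^*]=\gamma$, that is, $x_{c^*}=-x_c$. By \eqref{obtuse}, $x_c$ is orthogonal to $x_{c'}$ whenever $c'\neq c,c^*$. So $\sum t_cx_c=0$ forces $t_c=t_{c^*}$. Since $w_c=t_cF_{c^*}$, this proves (1).

(2) Let $M$ be a monomial occurring in $v_c$, and fix $S$. Given $u,u'$, take $\ell=(S,u,u',c(\min S),c(\min S^c))$ and put $c'=c+u+u'$. The term $F_{c'}M$ must cancel in $F\cdot A_\ell v$. Hence $F_{c''}$ divides $F_{c'}M$ for some word $c''\neq c'$ occurring in $R_\ell$. Let $T$ be the set of positions where $c''$ and $c'$ differ. Then $\prod_{i\in T}y_{i,c''(i)}$ divides $M$. So $a/2\leq|T|<a$, and there are at most $2^a$ possibilities for $(T,c''|_T)$.

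Each possibility with $T\neq S,S^c$ arises from at most $q$ pairs $(u,u')$. Indeed, if $|T|>a/2$, then $c''$ is determined, and the equation $c'(i)=c''(i)$ at one position $i\notin T$ determines $u$ or $u'$. If $|T|=a/2$, then $c''-c'$ is a multiple of $u_T$. Given $u$, a position in $T\cap S$ determines this multiple, and then a position in $T\cap S^c$ determines $u'$.

Since $(q-1)^2>2^aq$, some pair $(u,u')$ has $T=S$ or $T=S^c$. Suppose $T=S$. The words in $R_\ell$ take only two values at $\min S$, so $c''=c'-u$. This word agrees with $c$ on $S$. The case $T=S^c$ is the same. Thus $y_{i,c(i)}$ divides $M$ either for all $i\in S$ or for all $i\in S^c$. Any two positions are separated by some $S$, so there is at most one $i$ for which $y_{i,c(i)}$ does not divide $M$. As $\deg M<a$, we obtain
\[
v_c=\sum_i\xi(c,i)\,F_c/y_{i,c(i)}
\]
for some numbers $\xi(c,i)$.

The summand of $R_\ell$ indexed by $c$ now contributes to $F\cdot A_\ell v$ only monomials obtained from $F_cF_{c+u+u'}$ by deleting one variable. Such a monomial determines $2c+u+u'$ in $a-1>a/2$ positions, so it determines $c$. Hence each summand contributes zero. For $i\in S$, the coefficient of $F_cF_{c+u+u'}/y_{i,c(i)}$ gives $\xi(c,i)=\xi(c+u',i)$. The words $u'$ which occur here span the words vanishing at $i$. So $\xi(c,i)$ depends only on $i$ and $c(i)$, which proves (2).

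(3) Fix a word $c$ and an index $\ell'$ with first entry $S$. Choose the index $\ell=(S,u,u',c(\min S),c(\min S^c))$ so that $c'=c+u+u'$ takes neither of the two values at $\min S$ which occur in $R_{\ell'}$. The $c'$ coordinate of $A_{\ell'}v_\ell$ is zero, while that of $A_\ell v_{\ell'}$ is $(v_{\ell'})_c$.
\end{proof}

Give polynomials in $(y,z)$ the inner product in which the monomials are orthonormal. The polynomial maps $\partial F/\partial y_{i\sigma}$ are nonzero and mutually orthogonal.

\begin{lemma}\label{persist}
There is $\eta>0$ with the following property. Let $(f,g)$ be a $C^{2a}$ map satisfying \eqref{isotropic} near a point $x$. Let $f_e,g_e$ be the homogeneous terms of degree $e$ in its Taylor expansion at $x$. Suppose that $\sum_{e=1}^{2a}(f_e,g_e)$ is within $\eta$ of $(F,G)$ and that $f_{a-1}$ is orthogonal to every $\partial F/\partial y_{i\sigma}$. Then $df(x)=0$.
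\end{lemma}

\begin{proof}
Replacing $g$ by $g-Bf$, with $B$ symmetric, preserves \eqref{isotropic}. The components of $F$ are linearly independent and $f_a$ is close to $F$. So we can choose $B=O(\eta)$ to arrange that $g_a$ is orthogonal to $B'F$ for all symmetric $B'$. Put $v=f_1+\dots+f_{a-1}$ and $w=g_1+\dots+g_a$. By \eqref{isotropic}, $\sum_{e+e'\leq2a}df_e\wedge dg_{e'}=0$. Every term has $e<a$ or $e'\leq a$, so
\[
dv\wedge dG+dF\wedge dw=O(\eta)(|v|+|w|).
\]
It suffices to show that the left side is injective as a function of $(v,w)$, subject to these degree bounds, the two orthogonality conditions, and $v(0)=w(0)=0$. For small $\eta$ this will give $v=0$.

Suppose the left side vanishes. Then $w\cdot dF-v\cdot dG=d\varphi$ for a polynomial $\varphi$. Equivalently,
\[
d_y\varphi=(w-A(z)v)\cdot dF,\qquad \partial_{z_\ell}\varphi=-F\cdot A_\ell v.
\]
Apply Lemma~\ref{code}(1) to the coefficient of each monomial in $z$. Since the total degree is at most $a$, we get $w-A(z)v=w_0(z)+BF$ with $B$ constant and symmetric. Hence $\varphi=w_0(z)\cdot F+\frac12F\cdot BF+\varphi_0(z)$. Write $v=v^0(z)+v^+$, where $v^+$ vanishes at $y=0$. Comparing degrees in $y$ in the second equation gives
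\[
\partial_{z_\ell}w_0=-A_\ell v^0,\qquad F\cdot A_\ell v^+=0.
\]
Equality of the mixed partial derivatives of $w_0$ and Lemma~\ref{code}(3) show that $v^0$ is constant, hence zero. By Lemma~\ref{code}(2) and the bound on the total degree, $v^+$ is a constant linear combination of the $\partial F/\partial y_{i\sigma}$. Orthogonality gives $v=0$. Then $w_0$ is constant, so $w=BF$, and orthogonality gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $x_j=(0,2^{-j}z_*)$ for a fixed unit vector $z_*$, and let $K=\{0\}\cup\{x_j:j\geq1\}$. Choose a smooth map $\theta$ into $\R^n$ which vanishes to infinite order at $0$ and equals a nonzero constant near each $x_j$. For instance, sum disjoint bump functions of widths $2^{-j-2}$ and heights $\exp(-2^j)$. The jet on $K$ of the group product $(\theta,0,0)\cdot\Phi_*$ is a Whitney field of class $C^\infty$. At each point of $K$ it is the jet of a left translate of $\Phi_*$, so it is formally horizontal.

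Suppose a $C^{2a}$ horizontal map $(f,g,h)$ has the same $2a$-jet on $K$. Let $\Pi(x)\in\R^{aq}$ list the inner products of the Taylor term $f_{a-1}$ at $x$ with the $\partial F/\partial y_{i\sigma}$. Then $\Pi$ is $C^1$ and vanishes on $K$. Its derivative in $y$ at $0$ is the Gram matrix of the $\partial F/\partial y_{i\sigma}$, which is invertible. So near $0$ the zero set of $\Pi$ is a $C^1$ graph over a ball in the $z$ variables. By Lemma~\ref{persist}, $df=0$ at each point of this graph if the ball is small. Hence $f$ is constant on the graph. But the graph contains $0$ and all $x_j$ with $j$ large, and $f(x_j)=\theta(x_j)\neq0=f(0)$. This is a contradiction.

The example uses at most $2^{a+1}q^4$ variables. It remains an example if we add variables on which the jet does not depend. Take $a=8N$. For large $k$, Bertrand's postulate gives a prime $q$ with $2^{a+1}q^4\leq k\leq2^{a+5}q^4$. Then $n=q^{4N+1}\geq k^N$ once $k$ is large enough.
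\end{proof}

\section{Perturbing polynomials}\label{secperturb}

We return to the notation of Section~\ref{polys}. Define
\[
b_2=s(k+2)b_1,\qquad b_3=b_1+b_2,\qquad \kappa=4^k,\qquad p=6b_1b_3\kappa^4.
\]
Note that $k\leq p\leq C_1^ks$ for an absolute constant $C_1$. Let $I=\{1,\dots,p\}\times\{1,\dots,s\}$. For a family $F=(F_i)_{i\in I}$ with $F_i\in P_{2d}^s$, define
\[
T_F\colon P_d^I\to W^s,\quad T_Fw=\sum_iw_i\nabla F_i,\qquad Z(F)=\Bigl\{v\in P_{2d}^I:\sum_iv_i\nabla F_i=0\Bigr\}.
\]
For $v\in P_{2d}^I$, let $\hat v$ be the family with $\hat v_{(j,a)}=v_{(j,a)}t_a$.

\begin{proposition}\label{perturb}
There are $J\in\mathbb N$ and $\eps_0>0$, depending only on $k,s,d$, with the following property. Let $0<\eps<\eps_0$ and let $F^0,G^0$ be families of norm at most $1$. Then there are $v^j,w^j\in P_{2d}^I$ of norm at most $\eps$, for $1\leq j\leq J$, such that the families $G^j=G^{j-1}+\hat v^j$ and $F^j=F^{j-1}+\hat w^j$ satisfy
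\begin{enumerate}
\item $v^j\in Z(F^{j-1})$ and $w^j\in Z(G^j)$,
\item $T_{F^J}$ has a right inverse of norm at most $\eps^{-40\sqrt{sd}}$.
\end{enumerate}
\end{proposition}

The proof occupies this section. We measure the degeneracy of $F$ by the number $x_F(\tau)$ of eigenvalues of $T_FT_F^*$ which are less than $\eps^{2\tau}$. For $\mu\in(W^s)^*$, define $\hat H_\mu v=T_{\hat v}^*\mu$. This operator is the direct sum of $p$ copies of $H_\mu$, and
\[
T_{G+\hat v}^*\mu=T_G^*\mu+\hat H_\mu v.
\]
The first lemma shows that $\hat H_\mu$ keeps most of its rank when it is restricted to $Z(F)$.

\begin{lemma}\label{syzygy}
Let $|F|\leq2$ and $|\mu|=1$. Let $l\geq0$ and $\tau\geq1$ be integers and put $\lambda=l+\tau+1$. Then
\[
\rk(\hat H_\mu|_{Z(F)},\lambda)\geq p\rk(H_\mu,l)-b_2\bigl(\rk(H_\mu,\lambda)+x_F(\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Write $r=\rk(H_\mu,\lambda)$ and $x=x_F(\tau)$. Each $H_{\mu^a}$ has norm at most $\eps^\lambda$ when its first argument lies in a subspace of codimension $\rk(H_{\mu^a},\lambda)$. Intersect the preimages of these subspaces under the maps $L$ of Lemma~\ref{identities}. This gives a subspace $A\subset P_d$ of codimension at most $2(k+2)(k+1)^2r$ such that all the forms $\mu^a(g\nabla\phi)$ and $\mu^a_j(\phi\eta)$ have norm at most $C\eps^\lambda$ when $\phi$ is restricted to $A$. Since $w'\nabla(\phi w)=(w'w)\nabla\phi+\phi\,(w'\nabla w)$, it follows that
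\begin{equation}\label{small}
|\hat H_\mu(\phi w)|\leq C\eps^\lambda|\phi||w|\qquad(\phi\in A,\ w\in P_d^I).
\end{equation}

On a subspace of $W^s$ of codimension $x$, the map $T_F$ has a right inverse of norm at most $\eps^{-\tau}$. This subspace meets each of the $s(k+1)$ coordinate copies of $P_{3d-1}$ in a subspace of codimension at most $x$. Apply Corollary~\ref{counting}(3) in each coordinate. We obtain a subspace $Y\subset(P_{4d-1}^{k+1})^s$ of codimension at most $b_2(r+x)$ in which every $\zeta$ has the form
\[
\zeta=\sum_j\phi_jT_Fw^{(j)},\qquad \phi_j\in A,\quad\sum_j|\phi_j||w^{(j)}|\leq C\eps^{-\tau}|\zeta|.
\]

Consider the span of the singular vectors of $\hat H_\mu$ with singular value at least $\eps^l$. Let $U$ be the subspace of those $v$ in this span for which $\zeta=\sum v_i\nabla F_i$ lies in $Y$. Then
\[
\dim U\geq p\rk(H_\mu,l)-b_2(r+x).
\]
For $v$ in an orthonormal basis of $U$, represent $\zeta$ as above and put $v'=\sum\phi_jw^{(j)}$. Extend $v\mapsto v'$ linearly to $U$. Then $v-v'\in Z(F)$ and $|v-v'|\leq C\eps^{-\tau}|v|$. By \eqref{small}, $|\hat H_\mu v'|\leq C\eps^{l+1}|v|$. Therefore
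\[
|\hat H_\mu(v-v')|\geq\tfrac12\eps^l|v|\geq\eps^\lambda|v-v'|.
\]
In particular $v\mapsto v-v'$ is injective, and the lemma follows.
\end{proof}

\begin{lemma}\label{random}
Let $|F|,|G|\leq2$, and fix $\Lambda_0$ depending only on $k,s,d$. There is $v\in Z(F)$ with $|v|\leq\eps$ such that
\begin{equation}\label{contract}
p\Rk(H_\mu,\lambda-\tau-3)\leq b_3\bigl(\Rk(H_\mu,\lambda)+\lambda x_F(\tau)\bigr)
\end{equation}
for all integers $\tau\geq1$ and $\tau+3\leq\lambda\leq\Lambda_0$, and all unit vectors $\mu$ with $|T_{G+\hat v}^*\mu|\leq\eps^\lambda$.
\end{lemma}

\begin{proof}
Choose $v$ uniformly at random in the ball of radius $\eps$ in $Z(F)$. Fix $\tau,\lambda$ and integers $h,h'$ with $ph'>b_3(h+\lambda x_F(\tau))$. Let $\Sigma$ be the set of unit vectors $\mu$ with $\Rk(H_\mu,\lambda)=h$ and $\Rk(H_\mu,\lambda-\tau-3)=h'$.

Fix $\mu\in\Sigma$, and let $\sigma_j$ be the singular values of $\hat H_\mu|_{Z(F)}$. The inequality
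\begin{equation}\label{event}
|T_G^*\mu+\hat H_\mu v|\leq C\eps^\lambda
\end{equation}
confines the $j$th singular coordinate of $v/\eps$ to an interval of length $C\eps^{\lambda-1}/\sigma_j$. By \eqref{DRk}, its probability is at most $C\eps^{\Rk(\hat H_\mu|_{Z(F)},\lambda-2)}$. Summing Lemma~\ref{syzygy} over $0\leq l\leq\lambda-\tau-3$ gives
\[
\Rk(\hat H_\mu|_{Z(F)},\lambda-2)\geq ph'-b_2(h+\lambda x_F(\tau))\geq b_1h+1.
\]

Cover $\Sigma$ as in Corollary~\ref{counting}(1). If some $\mu\in\Sigma$ has $|T_{G+\hat v}^*\mu|\leq\eps^\lambda$, then \eqref{event} holds at one of the $C\eps^{-b_1h}$ centers. This has probability at most $C\eps$. There are at most $C$ choices of $(\tau,\lambda,h,h')$ for which $\Sigma$ is nonempty. So for small $\eps$, some $v$ avoids all of these events.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{perturb}]
Let $E=\dim W^s\leq s(6d)^k$. Say that $F$ has \emph{depth} $i$ if
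\[
x_F(2^j)\leq\kappa^{3-j}E\qquad\text{for }0\leq j\leq i.
\]
Every family has depth $3$. We claim that if $F$ has depth $i$, and $v$ is given by Lemma~\ref{random} with $\Lambda_0=2^{i+4}$, then $G+\hat v$ has depth $i+4$.

Fix $0\leq j\leq i$. Put $\Lambda=2^{j+4}$ and $z=x_{G+\hat v}(\Lambda)$, and suppose $z\geq1$. By Corollary~\ref{counting}(2), there is a unit vector $\mu$ with $|T_{G+\hat v}^*\mu|\leq\eps^\Lambda$ and $\rk(H_\mu,1)\geq z/b_1$. Define $\lambda_0=\Lambda$ and $\lambda_{l+1}=\lambda_l-2^l-3$ for $0\leq l\leq j$. Then $\lambda_{j+1}\geq\Lambda/2$. The numbers $a_l=\Rk(H_\mu,\lambda_l)/\Lambda$ therefore satisfy
\[
a_0\leq2E,\qquad a_{j+1}\geq\frac z{2b_1}.
\]
Using \eqref{contract} with $\lambda=\lambda_l$ and $\tau=2^l$ gives
\[
a_{l+1}\leq\frac{a_l+\kappa^{3-l}E}{6b_1\kappa^4}.
\]
If $a_l\leq2\kappa^{3-l}E$, this yields $a_{l+1}\leq\kappa^{-1-l}E/(2b_1)\leq2\kappa^{2-l}E$. By induction the last estimate holds for $l=j$. Hence $z\leq\kappa^{3-(j+4)}E$, which proves the claim.

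Let $J$ be the least integer with $4^{J-3}>6sd$. Then $\kappa^{3-J}E<1$ and $2^J\leq40\sqrt{sd}$. Apply the claim $2J$ times, exchanging the roles of $F$ and $G$ each time. All norms stay at most $2$ if $J\eps\leq1$. The family $F^J$ has depth at least $J$, so $x_{F^J}(2^J)=0$. This is (2).
\end{proof}

\section{Sufficiency of the criteria for a horizontal extension}\label{sufficient}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi_0=(u_0,h_0)$ be the extension given by Theorem~\ref{classical}, and let $\beta_0$ be its defect. We will alter $\Phi_0$ by a family of moves which is locally finite in $\R^k\setminus K$.

\medskip
\textbf{Colors.} Color the Whitney cubes with at most $C^k+1$ colors, so that distinct neighbors have different colors. If $C_0$ is large enough, Lemma~\ref{blocks} provides for each color vectors $e_i,e_i'$, $i=(j,a)\in I$, with $\omega(e_i,e_i')=t_a$. All other brackets among these vectors, of the same or of different colors, vanish. For a map $(u,h)$ and a given color, define the $\R^s$-valued functions
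\[
f_i=\omega(e_i',u),\qquad g_i=\omega(e_i,u).
\]
By \eqref{move}, there are two kinds of moves of this color:
\begin{itemize}
\item the move by $\sum v_ie_i'$ adds $\hat v$ to $g$, fixes $f$, and adds $-\sum v_i\,df_i$ to the defect;
\item the move by $-\sum w_ie_i$ adds $\hat w$ to $f$, fixes $g$, and adds $\sum w_i\,dg_i$ to the defect.
\end{itemize}
Neither changes the functions $f,g$ of any other color.

\medskip
\textbf{Levels.} On a cube $Q$ with center $x_Q$ and side $\delta=\delta_Q$, use the variable $y=(x-x_Q)/\delta$. Let $\|\cdot\|_{Q,m}$ be the $C^m$ norm on $Q^{**}$ in this variable. For a $1$-form we take the norm of the coefficients of the $dy_j$. Constants $C_m$ will depend only on $m$, $k$, $\G$, and the vectors $e_i,e_i'$. Put
\[
d(m)=10^4s(m+1)^2.
\]
Let $1\geq\eta_0\geq\eta_1\geq\cdots$ be positive numbers which tend to zero. We take them small enough for the estimates below; the constants $C_m$ do not depend on them.

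Call $Q$ \emph{$m$-good} if $\delta\leq\eta_m$ and, for $0\leq j\leq m$,
\[
\|\beta_0\|_{Q,j+1}\leq\delta^{2d(j)},\qquad \sup_{Q^{**}}|\partial_x^\alpha u_0|\leq\delta^{-1/2}\quad\text{for }|\alpha|\leq2d(j)+1.
\]
The \emph{level} of $Q$ is the largest $m\geq0$ such that every cube within $m$ steps of $Q$ in the neighbor graph is $m$-good. If there is no such $m$, the level is $-1$. The levels of neighbors differ by at most one.

Suppose the given field has class $C^r$ with $r\geq2d(m)+1$. The derivatives of $\beta_0$ of order less than $r$ vanish on $K$. By Taylor's theorem, all cubes close enough to a given point of $K$ are then $m$-good. The same is true of the cubes within $m$ steps of them. Hence
\begin{equation}\label{levels}
\text{cubes close to a given point of $K$ have level at least $m$.}
\end{equation}

\medskip
\textbf{Removing the degeneracy.} We treat the colors in turn. Cubes of one color have disjoint sets $Q^{**}$, so when we reach $Q$ the functions $f,g$ of its color are still those of $u_0$ on $Q^{**}$. We will make moves supported in $Q^{**}$, after which there are smooth functions $L_i^{a,j}$ on $Q^*$ with
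\begin{equation}\label{inverse}
\sum_{i\in I}L_i^{a,j}\,df_i=t_a\,dy_j\qquad(1\leq a\leq s,\ 1\leq j\leq k).
\end{equation}

If $Q$ has level $-1$, no estimates are needed. Make one move of the second kind with $w_{(j,a)}=M\chi y_j$ for $j\leq k$ and all other $w_i=0$. Here $\chi$ is a cutoff equal to $1$ on $Q^*$. For large $M$, the square matrix formed by the $df_{(j,a)}$, $j\leq k$, is invertible on $Q^*$. This gives \eqref{inverse}.

Now let $Q$ have level $m\geq0$, and put $d=d(m)$ and $\eps=\delta^{m+1}$. Let $F^0,G^0$ be the Taylor polynomials of order $2d$ of $f,g$ at $y=0$, with their constant terms removed. Their norms are at most $C_m\delta^{1/2}\leq1$. The Taylor remainders have $\|\cdot\|_{Q,m+2}$ norm at most $C_m\delta^{2d}$. Apply Proposition~\ref{perturb} to obtain $v^j,w^j$.

Fix smooth cutoffs $\chi_1,\dots,\chi_{2J}$ in the variable $y$, supported in the interior of $Q^{**}$, such that $\chi_j=1$ near the support of $\chi_{j+1}$ and $\chi_{2J}=1$ near $Q^*$. For $j=1,\dots,J$ in turn, make the moves by
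\[
\chi_{2j-1}\sum_iv_i^je_i'\qquad\text{and then}\qquad-\chi_{2j}\sum_iw_i^je_i.
\]
Each of these maps $\xi$ satisfies
\begin{equation}\label{size}
\|\xi\|_{Q,m}\leq C_m\delta^{m+1}.
\end{equation}
Near the support of each move, all earlier cutoffs equal $1$. There, the current $f$ and $g$ are the current polynomials plus constants plus the original Taylor remainders. Proposition~\ref{perturb}(1) gives $\sum v_i^j\,dF_i^{j-1}=0$ and $\sum w_i^j\,dG_i^j=0$, so only the remainders affect the defect. The total change in the defect due to $Q$ therefore has $\|\cdot\|_{Q,m+1}$ norm at most $C_m\delta^{2d}$.

Observe that $\eps^{-40\sqrt{sd}}=\delta^{-2d/5}$. Apply the right inverse of $T_{F^J}$ to $y_0^{3d-1}t_a\otimes\mathbf e_j$ and set $y_0=1$. This gives polynomials of norm at most $\delta^{-2d/5}$ which solve \eqref{inverse} with $F^J$ in place of $f$. With $f$ itself, they solve it on $Q^*$ up to an error of $C^m$ norm at most $C_m\delta^d$. After inverting an $sk\times sk$ matrix close to the identity, we obtain \eqref{inverse} with
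\begin{equation}\label{Lbound}
\|L_i^{a,j}\|_{C^m(Q^*)}\leq C_m\delta^{-2d(m)/5},
\end{equation}
where the norm is taken in the variable $y$.

\medskip
\textbf{Removing the defect.} Let $\beta_1$ be the defect on $\R^k\setminus K$ after all these moves. For each $Q$, write $\theta_Q\beta_1=\sum\beta_{a,j}\,t_a\,dy_j$. Make the move of the first kind, in the color of $Q$, with
\[
v_i=\sum_{a,j}\beta_{a,j}L_i^{a,j}.
\]
These moves change none of the functions $f$. So \eqref{inverse} remains valid, and the move for $Q$ adds exactly $-\theta_Q\beta_1$ to the defect. The resulting map $\Phi$ is smooth and horizontal on $\R^k\setminus K$, and it is an immersion there by \eqref{inverse}. Put $\Phi=\Phi_0$ on $K$.

\medskip
\textbf{Regularity along $K$.} Let $Q$ have level $m\geq1$. Its neighbors have levels between $m-1$ and $m+1$, so
\[
\|\beta_1\|_{Q,m}\leq C_m\delta^{2d(m-1)}\leq C_m\delta^{d(m)/2}.
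\]
Since $d(m)/2-2d(m)/5\geq m+1$, the bound \eqref{Lbound} shows that the last move for $Q$ also satisfies \eqref{size}.

Now let $Q$ have level $m\geq2$. At most $C_m$ moves meet $Q^{**}$, and each has $\|\xi\|_{Q,m-1}\leq C_m\delta^m$. A move changes $u$ by $\xi$ and $h$ by $\frac12\omega(u,\xi)$. At every stage $\|u\|_{Q,m-1}\leq C_m\delta^{-1/2}$. Hence
\begin{equation}\label{final}
\|\Phi-\Phi_0\|_{Q,m-1}\leq C_m\delta^{m-1/2}\leq\delta^{m-3/4}.
\end{equation}

Finally, fix $m\geq1$ and suppose $r\geq2d(m+1)+1$. This holds when $r\geq C_0sm^2$ and $C_0$ is large enough. By \eqref{levels} and \eqref{final}, near each point of $K$ we have
\[
|\partial^\alpha(\Phi-\Phi_0)(x)|\leq C\operatorname{dist}(x,K)^{m-|\alpha|+1/4}\qquad(x\notin K,\ |\alpha|\leq m).
\]
Induction on $|\alpha|$ shows that $\Phi-\Phi_0$ is $C^m$ on $\R^k$ and that its $m$-jet vanishes on $K$. In particular $\beta_\Phi=\beta_0=0$ on $K$, so $\Phi$ is horizontal everywhere. This proves (2). If $r=\infty$, the same map $\Phi$ works for every $m$, which proves (1).
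\end{proof}

\begin{proof}[Proof of Corollary~\ref{lusin}]
Fix $\eta>0$. For each $m\geq1$, choose a $C^m$ map $\Phi_m$ which agrees with $\Phi$ outside a set of measure less than $2^{-m-1}\eta$. Let $X$ be the set where all the $\Phi_m$ agree with $\Phi$. The defect of each $\Phi_m$ vanishes almost everywhere on $X$.

If a $C^1$ function vanishes almost everywhere on $X$, then so does its gradient. Applying this repeatedly, we find that at almost every point of $X$ the jets of the $\Phi_m$ are consistent, and the derivatives of $\beta_{\Phi_m}$ of order less than $m$ vanish. Choose a closed set $K$ of such points whose complement has measure less than $\eta$. The jets of the $\Phi_m$ form a formally horizontal Whitney field of class $C^\infty$ on $K$. Theorem~\ref{main}(1) gives the required map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF20} D. Di Donato and K. F\"assler, \emph{Extensions and corona decompositions of low-dimensional intrinsic Lipschitz graphs in Heisenberg groups}, arXiv:2012.12609.

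\bibitem{DIZ26} M. Drake, A. Israel, and S. Zimmerman, \emph{The Whitney extension problem in Carnot groups}, arXiv:2611.10216.

\bibitem{FSS01} B. Franchi, R. Serapioni, and F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{Giv86} A. B. Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney umbrella}, Funct. Anal. Appl. 20 (1986), 197--203.

\bibitem{Gro86} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{IE78} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.

\bibitem{Ish03} G. Ishikawa, \emph{Infinitesimal deformations and stabilities of singular Legendre submanifolds}, arXiv:math/0311182.

\bibitem{Jel19} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. London Math. Soc. 100 (2019), 249--272.

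\bibitem{Joh62} S. M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory 8 (1962), 203--207.

\bibitem{JS17} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.

\bibitem{Lec60} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{PSZ19} A. Pinamonti, G. Speight, and S. Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. 371 (2019), 8971--8992.

\bibitem{PSZ23} A. Pinamonti, G. Speight, and S. Zimmerman, \emph{Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group}, arXiv:2310.06953.

\bibitem{Shi23} H. Shibahara, \emph{A $C^m$ Whitney extension theorem for horizontal curves in free step 2 Carnot groups}, arXiv:2308.01991.

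\bibitem{SZ23} G. Speight and S. Zimmerman, \emph{A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}, J. Geom. Anal. 33 (2023), Paper No. 182.

\bibitem{Ste70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{VP06} S. K. Vodop'yanov and I. M. Pupyshev, \emph{Whitney-type theorems on extension of functions on Carnot groups}, Siberian Math. J. 47 (2006), 601--620.

\bibitem{WY10} S. Wenger and R. Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010), 1137--1149.

\bibitem{Whi34} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Zim18} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.

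\end{thebibliography}

\end{document}
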